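\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{examp}{Example}
\newenvironment{example}{\begin{examp}}{\hfill$\Diamond$\end{examp}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{\bf Positive Correlations and Block Model Limits in Endogenous Network Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Betancourt's limit theorem for network formation with heterogeneous agents reduces a large network to an optimization over linking probabilities between types. I show that the theorem is false as stated. It fails when motifs contain mutual links, and it can fail when neighborhood values are nonlinear. I give a short, self-contained proof of a corrected theorem for arbitrary motifs and linear neighborhood values, which yields the original statement exactly when no motif contains mutual links. The proof uses positive correlations and a small subsidy to links in place of graph limit theory. Concave neighborhood values are covered under a tangency condition, which holds whenever motif values are small.
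\end{abstract}

\section{Introduction}

When agents value their place in chains, stars or triangles, each linking decision changes the incentives behind many others. The long-run distribution of the network may have a closed form and still reveal little, because it is spread over exponentially many networks. A limit theorem helps by replacing this distribution with a few numbers.

Theorem 1 of \citet{Bet} is a statement of this kind. Agents have finitely many types, and they value both small structures, called \emph{motifs}, and the composition of their neighborhoods. The theorem asserts that the limiting partition function is the value of a finite-dimensional problem, and that a unique maximizer determines a stochastic block model to which the network converges. The argument given there builds a large deviation principle for colored directed graphons and then studies an infinite-dimensional variational problem. In this paper, I look for a more elementary route.

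The first result is negative: \emph{the theorem cannot be proved at its stated strength, because it is false}. I give two independent counterexamples. One uses a motif with mutual links, and the other uses a concave neighborhood value. What I prove is therefore a corrected statement.

The main result, Theorem \ref{thm:main}, finds the limit for every family of motifs allowed in \citet{Bet} when neighborhood values are linear, as they are in all of that paper's applications. The correction is to optimize over the joint law of the two links between a pair of agents. If no motif contains mutual links, both original conclusions follow unchanged, with the exponential bound on convergence. If some motif does, the original formula is strictly too small.

The proof rests on one observation. Links are positively correlated, so the error from treating different pairs of agents as independent is controlled by the variance of the total number of links. That variance is the derivative of the expected number of links with respect to a uniform subsidy. The expectation is bounded, so some small subsidy makes the variance small. Symmetry then supplies the block structure. The proof takes about two pages, including the correlation inequality. It needs no graphons, regularity lemma or large deviation principle, and no analysis of an infinite-dimensional problem.

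The last result, Theorem \ref{thm:concave}, extends these conclusions to concave neighborhood values under a tangency condition. It covers every neighborhood value admitted in \citet{Bet} when motif values are small.

\subsection{Related Literature}

This paper belongs to the literature on dense exponential random graph models. For undirected graphs with one type, the limit is due to \citet{CD}, who combine the large deviation principle of \citet{CV} with H\"older's inequality. \citet{Mele} brings this method to directed network formation. The closest result with several types is that of \citet{Mag}, who treats the undirected edge-triangle model through colored graphons and a reduction of the variational problem to block-constant functions. The nonlinear large deviation bounds of \citet{CDe} and \citet{Eld} avoid the regularity lemma. They leave an optimization with one variable per link, whose reduction to blocks is a separate task. Neither stage appears in the proof below.

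The ingredients of my argument come from statistical physics. The correlation inequality is due to \citet{FKG}. The bound on products by covariances goes back to \citet{Leb} and \citet{New}, and \citet{GN} use it for subcritical exponential random graphs. Inserting the true marginals into the mean-field objective and bounding the error by correlations is the strategy of \citet{BC}, who rely on infrared bounds. \citet{BS} derive mean-field equations for ferromagnets in an external field from the Lee--Yang theorem. Averaging over a field to control a variance is a standard device, which \citet{Cha} combines with positive correlations. My contribution is to assemble these ideas into a proof of the block model limit, including exponential concentration.

Finally, the mechanisms behind both counterexamples are known. The model with mutual links is that of \citet{HL}, and its exact partition function appears in \citet{YZ}. \citet{DJ} explain that limits of directed graphs must record the joint law of opposite links. Symmetry breaking under density constraints is studied by \citet{AZ}, and the tangency condition resembles the convex minorant condition of \citet{LZ}.

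\section{Network Formation with Motifs}

\subsection{Agents and utilities}

I use the model of \citet{Bet}. A network $g$ is a set of directed links $ij$, with $i\ne j$, among agents $\mathcal N=\{1,\dots,N\}$. I write $g_{ij}\in\{0,1\}$ for the indicator of a link and $|g|\le N^2$ for the number of links. Agent $i$ has a type $\theta_i$ in a finite set $\Theta$. The type frequencies $\hat{\mathbf w}^N$ converge to a distribution $\mathbf w$ with full support.

A motif $m$ is a fixed network with nodes $1,\dots,n_m$ and $e_m$ links. I call it \emph{oriented} if it never contains both $kl$ and $lk$. A copy of $m$ in $g$ is an injective map $\varphi$ from the nodes of $m$ to $\mathcal N$ that sends links to links. For each $m$ in a finite set $\mathcal M$, agent $i$ receives $a_mN^{2-n_m}$ from every copy in which $i$ has an outgoing link. The agent also receives the neighborhood value $u_{\theta_i}[\hat{\mathbf z}_i(g)]$, where $\hat z_{i,\theta}(g)$ counts the links from $i$ to agents of type $\theta$. The hypotheses of the original theorem are the following.

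\begin{assumption}\label{A:motif}
If $e_m>1$, then $a_m>0$.
\end{assumption}

\begin{assumption}\label{A:u}
Each $u_\theta:\mathbb R_+^\Theta\to\mathbb R$ is positively homogeneous of degree one, is bounded on the simplex, and is the sum of a linear function and a nondecreasing concave function.
\end{assumption}

\subsection{The stationary distribution}

Agent $i$ reconsiders the link $ij$ at a positive rate that does not depend on $g_{ij}$, and then makes a logit choice. Switching $ij$ changes the utility of $i$ by the same amount as it changes the potential
\begin{equation}\label{eq:Phi}
\Phi(g)=\sum_{m\in\mathcal M}a_mN^{2-n_m}\sum_{\varphi\text{ injective}}\ \prod_{kl\in m}g_{\varphi(k)\varphi(l)}+\sum_{i\in\mathcal N}u_{\theta_i}[\hat{\mathbf z}_i(g)].
\end{equation}
By detailed balance, the stationary distribution is $\pi(g)=e^{\Phi(g)}/Z$, where $Z=\sum_ge^{\Phi(g)}$. The scaled partition function is $\zeta^N=N^{-2}\log Z$.

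\subsection{The kernel formula and its failure}\label{sec:failure}

Let $H(p)=-p\log p-(1-p)\log(1-p)$. For a kernel $\psi:\Theta^2\to[0,1]$, define
\begin{align*}
U(\psi)&=\sum_{\theta}w_\theta\,u_\theta\big[(w_{\theta'}\psi_{\theta\theta'})_{\theta'\in\Theta}\big],\\
Q(\psi)&=\sum_{m}a_m\sum_{\boldsymbol\theta\in\Theta^{n_m}}\prod_{k}w_{\theta_k}\prod_{kl\in m}\psi_{\theta_k\theta_l}+\sum_{\theta,\theta'}w_\theta w_{\theta'}H(\psi_{\theta\theta'})+U(\psi).
\end{align*}
Theorem 1 of \citet{Bet} makes two claims under Assumptions \ref{A:motif} and \ref{A:u}. The first is
\begin{equation}\label{eq:claim}
\lim_{N\to\infty}\zeta^N=\max_\psi Q(\psi).
\end{equation}
The second is that, if the maximizer $\psi^*$ is unique, the network approaches the directed stochastic block model with kernel $\psi^*$. In the appendix of that paper, this means that the cut distance to the limit exceeds any fixed $\eta>0$ with probability at most $Ce^{-\kappa N^2}$. The next two examples satisfy both assumptions and violate \eqref{eq:claim}.

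\begin{example}\label{ex:mutual}
Take one type, $u=0$, and the motifs $\{12\}$ and $\{12,21\}$ with values $a_1$ and $a_2>0$. The potential is a sum over unordered pairs of agents, so $Z=(1+2e^{a_1}+e^{2a_1+2a_2})^{N(N-1)/2}$. For $a_2=-a_1=a$, this gives
\[
\lim_{N\to\infty}\zeta^N=\tfrac12\log(2+2e^{-a})>\tfrac12\log2.
\]
However, $\max Q=\max_{p\in[0,1]}[H(p)-ap(1-p)]$ tends to $0$ as $a\to\infty$.
\end{example}

\begin{example}\label{ex:concave}
Take $\Theta=\{1,2\}$, $\mathbf w=(\frac12,\frac12)$, and the single oriented motif $\{21,31\}$ with value $8$. Both types have the neighborhood value
\[
u[\mathbf z]=12\min\{z_1,z_2-z_1\}=-12z_1+12\min\{2z_1,z_2\}.
\]
Put $x=(\psi_{11}+\psi_{21})/2$ and $y=(\psi_{12}+\psi_{22})/2\le1$. The motif term of $Q$ is $4(x^2+y^2)$, and concavity gives $U(\psi)\le6\min\{x,y-x\}$. Hence
\[
Q(\psi)\le4(x^2+1)+6\min\{x,1-x\}+\log2\le8+\log2.
\]
The last step only needs checking at $x=0,\frac12,1$, since the middle expression is convex on each half of $[0,1]$.

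Now let every agent link to all agents of type 2 and to one fixed half of the agents of type 1. In this network, $\Phi/N^2\to8\cdot\frac34+12\cdot\frac14=9$. Therefore $\liminf\zeta^N\ge9>\max Q$.
\end{example}

The examples trace back to two steps of the original argument. First, the density of $\{12,21\}$ is not continuous in the cut distance: a random tournament and a random symmetric network of density $\frac12$ have the same limit, with different densities of mutual links. Second, Lemma 7 of \citet{Bet} asserts that $\int[H(h)+ch]\le H(\|h\|_n)+c\|h\|_n$ for every graphon $h$. If $n=2$, $c=-4$, and $h$ is the indicator of a set of measure $\frac14$, this reads $-1\le\log2-2$, which is false. That lemma is also used for linear $u$, so a new argument is needed even where the conclusion is true.

\section{Large Dense Networks}

\subsection{Linear neighborhood values}

Example \ref{ex:mutual} suggests treating the two links between a pair of agents as one unit.

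\begin{definition}
A \emph{pair kernel} $\nu$ is a family of distributions $\nu_{\theta\theta'}$ on $\{0,1\}^2$ with $\nu_{\theta\theta'}(x,y)=\nu_{\theta'\theta}(y,x)$. Its probabilities of a link and of a mutual link are
\[
\psi_{\theta\theta'}=\nu_{\theta\theta'}(1,0)+\nu_{\theta\theta'}(1,1),\qquad\chi_{\theta\theta'}=\nu_{\theta\theta'}(1,1).
\]
In the block model $\PP_\nu$, different unordered pairs of agents are independent, and $(g_{ij},g_{ji})$ has law $\nu_{\theta_i\theta_j}$.
\end{definition}

When every $\nu_{\theta\theta'}$ is a product, $\PP_\nu$ is the directed stochastic block model with kernel $\psi$. In general, the limiting density of a motif under $\PP_\nu$ is
\[
b[m,\nu]=\sum_{\boldsymbol\theta\in\Theta^{n_m}}\prod_kw_{\theta_k}\prod_{\substack{kl\in m\\lk\notin m}}\psi_{\theta_k\theta_l}\prod_{\substack{k<l\\kl,\,lk\in m}}\chi_{\theta_k\theta_l}.
\]
With $\Ent$ denoting Shannon entropy, the corrected objective is
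\begin{equation}\label{eq:F}
F(\nu)=\underbrace{\sum_ma_mb[m,\nu]+\frac12\sum_{\theta,\theta'}w_\theta w_{\theta'}\Ent(\nu_{\theta\theta'})}_{F_0(\nu)}+\,U(\psi).
\end{equation}

\begin{definition}\label{def:conv}
The network \emph{converges to} $\PP_\nu$ if for each $\eta>0$ there are $C,\kappa>0$ such that, for all $N$, the following has $\pi$-probability at least $1-Ce^{-\kappa N^2}$. For all $S,S'\subseteq\mathcal N$, the number of links from $S$ to $S'$, and the number of those links that are reciprocated, are both within $\eta N^2$ of their expectations under $\PP_\nu$.
\end{definition}

This implies convergence in the sense of Section \ref{sec:failure}. Up to $1/N$, the largest discrepancy in link counts divided by $N^2$ is the cut distance from $g$ to the step function $\psi_{\theta_i\theta_j}$. Once agents are sorted by type, this step function and the coloring converge in $L^1$ to their limits.

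\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{A:motif} holds and that each $u_\theta$ is linear, with coefficients of any sign. Then
\[
\zeta^N=\max_\nu F(\nu)+O\big(N^{-1/2}+\|\hat{\mathbf w}^N-\mathbf w\|_1\big).
\]
If $F$ has a unique maximizer $\nu^*$, the network converges to $\PP_{\nu^*}$.
\end{theorem}

To see the idea, pay agents a subsidy $s$ per link. The law of a single pair of agents then depends only on their types, so it defines a pair kernel $\nu_s$. I show that $F(\nu_s)$ is close to $\zeta^N$ when $s$ is small and the number of links has small variance. Such values of $s$ exist on both sides of zero. The positive one bounds the upper tails of link counts in the original model, and the negative one bounds their lower tails.

Theorem \ref{thm:main} also decides when the original statement holds for linear neighborhood values.

\begin{corollary}\label{cor:oriented}
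Under the hypotheses of Theorem \ref{thm:main}, Equation \eqref{eq:claim} holds if and only if every motif is oriented. In that case, if $Q$ has a unique maximizer $\psi^*$, the network converges to the directed stochastic block model with kernel $\psi^*$.
\end{corollary}

With one type, homogeneity forces $u$ to be linear. The corollary therefore also proves the Erd\H{o}s--R\'enyi limit in Proposition 4 of \citet{Bet} for oriented motifs.

\subsection{Concave neighborhood values}

In Example \ref{ex:concave}, the neighborhood value holds a density at an intermediate level, and the motif rewards concentrating the links on a few recipients. The next result gives a condition that rules this out. I measure the strength of the motifs by
\[
J=\sum_{m\in\mathcal M}a_m\binom{e_m}{2}.
\]

\begin{theorem}\label{thm:concave}
Suppose that Assumptions \ref{A:motif} and \ref{A:u} hold. Then $F$ has a maximizer, and $\liminf\zeta^N\ge\max F$. Every maximizer $\nu^*$ has positive entries and satisfies the following.
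\begin{enumerate}
\item If $F_0$ lies weakly below its tangent plane at $\nu^*$, then $\zeta^N\to F(\nu^*)$.
\item If $F_0$ lies strictly below that plane away from $\nu^*$, the network also converges to $\PP_{\nu^*}$.
\item The condition in statement 2 holds whenever $J<1$.
\end{enumerate}
In particular, if all motifs are oriented and $J<1$, both original claims hold for every $u$ satisfying Assumption \ref{A:u}.
\end{theorem}

For linear $u$, the condition in statement 1 just says that $\nu^*$ maximizes $F$. For concave $u$, it says that $\nu^*$ remains optimal when $u$ is replaced by a suitable supporting linear function. The proof is a comparison with that linear model.

\section{Application to Trade}

In the trade model of \citet{Bet}, a link between firms at distance $D$ costs $\gamma D$, and a mutual link pays each firm $(1-\tau)r$, where $\tau$ is a tax rate. As in Example \ref{ex:mutual}, different pairs of firms are independent. For every $N$, the probability of a link is
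\[
\frac{e^{-\gamma D}+e^{(1-\tau)r-2\gamma D}}{1+2e^{-\gamma D}+e^{(1-\tau)r-2\gamma D}}.
\]
This is analytic in $\tau$, so taxing mutual links does not cause a phase transition. The jumps reported for that model come from applying \eqref{eq:claim} to a motif that is not oriented.

The supply chain and star models of that paper have oriented motifs and linear neighborhood values. Corollary \ref{cor:oriented} justifies the optimization problems from which their phase transitions are derived.

\section{Discussion}

The block model limit follows from three features of the potential: links are complements, agents of one type are interchangeable, and two links in different pairs interact with strength at most of order $1/N$. Links within a pair can interact with strength of order one, which is why their joint law must be kept.

For concave neighborhood values, the tangency condition is sufficient, and I do not claim that it is necessary. Example \ref{ex:concave} shows that some condition is needed. When the tangency condition fails, this paper gives only the lower bound in Theorem \ref{thm:concave} and does not identify the limit.

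\newpage
\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Throughout, ``increasing'' means nondecreasing in each coordinate, and $N$ is large enough that each type has at least two agents. I begin with the case of the inequality of \citet{FKG} that I need.

\begin{lemma}\label{lem:fkg}
Let $\mu\propto e^\Psi$ on $\{0,1\}^n$, where $\Psi$ is a multilinear polynomial whose terms of degree at least two have nonnegative coefficients. Then $\Cov_\mu(f,h)\ge0$ for all increasing $f$ and $h$.
\end{lemma}

\begin{proof}
I use induction on $n$, the case $n=0$ being trivial. The conditional laws $\mu^0$ and $\mu^1$, given $x_n=0$ and $x_n=1$, have the same form as $\mu$. The density of $\mu^1$ with respect to $\mu^0$ is proportional to the increasing function $e^{\Psi(\cdot,1)-\Psi(\cdot,0)}$. By induction,
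\[
\E_{\mu^1}f(\cdot,1)\ge\E_{\mu^0}f(\cdot,1)\ge\E_{\mu^0}f(\cdot,0).
\]
Thus $\E[f\mid x_n]$ and $\E[h\mid x_n]$ both increase with $x_n$, so their covariance is nonnegative. The covariances conditional on $x_n$ are nonnegative by induction. The law of total covariance finishes the proof.
\end{proof}

\paragraph{Step 1: the lower bound.}
For a distribution $\mu$ on networks, let $\mathcal F(\mu)=\E_\mu\Phi+\Ent(\mu)$. The difference $\log Z-\mathcal F(\mu)$ is the relative entropy of $\mu$ with respect to $\pi$. Hence $\mathcal F(\mu)\le\log Z$, with equality at $\mu=\pi$.

An injective map sends distinct pairs of nodes to distinct pairs of agents, and these are independent under $\PP_\nu$. Counting the maps with given types therefore yields, uniformly in $\nu$,
\begin{equation}\label{eq:eval}
\big|N^{-2}\mathcal F(\PP_\nu)-F(\nu)\big|\le\epsilon_N,\qquad\epsilon_N=O\big(N^{-1}+\|\hat{\mathbf w}^N-\mathbf w\|_1\big).
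\end{equation}
It follows that $\zeta^N\ge\max F-\epsilon_N$.

\paragraph{Step 2: making pairs independent.}
For $s\in\mathbb R$, let $\pi_s(g)\propto e^{\Phi(g)+s|g|}$, and write $\E_s$, $\Cov_s$ and $\Var_s$ for its moments. Lemma \ref{lem:fkg} applies to $\pi_s$, by Assumption \ref{A:motif} and the linearity of $u$. Since $\pi_s$ is invariant under permutations that preserve types, the laws of $(g_{ij},g_{ji})$ form a pair kernel $\nu_s$. I claim that
\begin{equation}\label{eq:decouple}
\mathcal F(\pi_s)\le\mathcal F(\PP_{\nu_s})+\frac JN\Var_s|g|.
\end{equation}

For a set $A$ of links, put $g_A=\prod_{e\in A}g_e$. The function $\sum_{e\in A}g_e-g_A$ is increasing, so two applications of Lemma \ref{lem:fkg} give
\[
\Cov_s(g_A,g_B)\le\sum_{e\in A}\Cov_s(g_e,g_B)\le\sum_{e\in A,\,e'\in B}\Cov_s(g_e,g_{e'}).
\]
Fix $m$ and $\varphi$ in \eqref{eq:Phi}. Split the links of the image of $m$ into groups $A_1,\dots,A_q$, one for each unordered pair of agents involved. Removing one group at a time, and using $0\le\E_sg_{A_r}\le1$, gives
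\[
\E_s\prod_{r=1}^qg_{A_r}\le\prod_{r=1}^q\E_sg_{A_r}+\sum_{r<r'}\ \sum_{e\in A_r,\,e'\in A_{r'}}\Cov_s(g_e,g_{e'}).
\]
The product on the right is the expectation of the same monomial under $\PP_{\nu_s}$.

Now sum over $\varphi$. Two links of $m$ in different pairs involve at least three nodes, so at most $N^{n_m-3}$ maps send them to a given $(e,e')$. All covariances between links are nonnegative, and their sum is $\Var_s|g|$. The total error for $m$ is thus at most $\binom{e_m}2N^{n_m-3}\Var_s|g|$. The linear terms of $\Phi$ have the same mean under both laws, so
\[
\E_s\Phi\le\E_{\PP_{\nu_s}}\Phi+\frac JN\Var_s|g|.
\]
Subadditivity of entropy gives $\Ent(\pi_s)\le\Ent(\PP_{\nu_s})$, and \eqref{eq:decouple} follows.

\paragraph{Step 3: choosing the subsidy.}
Fix $\delta>0$. We have $\frac{d}{ds}\E_s|g|=\Var_s|g|$ and $0\le\E_s|g|\le N^2$. By the mean value theorem, there are $s_+\in(\delta,2\delta)$ and $s_-\in(-2\delta,-\delta)$ with $\Var_{s_\pm}|g|\le N^2/\delta$.

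As in Step 1, $\pi_s$ maximizes $\mathcal F(\mu)+s\E_\mu|g|$. Comparing it with $\mu=\pi$ gives $\log Z\le\mathcal F(\pi_s)+|s|N^2$. Together with \eqref{eq:eval} and \eqref{eq:decouple}, this yields
\begin{equation}\label{eq:sandwich}
\max F-\epsilon_N\le\zeta^N\le F(\nu_{s_\pm})+2\delta+\frac{J}{N\delta}+\epsilon_N.
\end{equation}
Taking $\delta=N^{-1/2}$ proves the first assertion of the theorem.

\paragraph{Step 4: convergence.}
Suppose that $\nu^*$ is the unique maximizer, and fix $\eta>0$. By continuity and compactness, there is a $\delta>0$ such that $F(\nu)\ge\max F-3\delta$ puts every entry of $\psi$ and $\chi$ within $\eta/2$ of its value at $\nu^*$. For this $\delta$ and all large $N$, Equation \eqref{eq:sandwich} shows that both kernels $\nu_{s_\pm}$ have this property.

Let $f$ be one half of either count in Definition \ref{def:conv}. It is a sum of functions of single pairs, so
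\begin{equation}\label{eq:means}
\big|\E_{s_\pm}f-\E_{\PP_{\nu^*}}f\big|\le\eta N^2/4.
\end{equation}
Adding a link raises $f$ by an amount in $[0,1]$, so $f$ and $|g|-f$ are both increasing. For $s$ of either sign, $e^{-sf}$ and $e^{-s(|g|-f)}$ are then monotone in the same direction. Lemma \ref{lem:fkg} and Jensen's inequality give
\[
\E_\pi e^{sf}=\frac{\E_se^{-s(|g|-f)}}{\E_se^{-s|g|}}\le\frac1{\E_se^{-sf}}\le e^{s\E_sf}.
\]
Markov's inequality at $s=s_\pm$ now yields
\[
\pi\big\{\pm(f-\E_{s_\pm}f)\ge\eta N^2/4\big\}\le e^{-\delta\eta N^2/4}.
\]
By \eqref{eq:means}, the count $2f$ is within $\eta N^2$ of its expectation under $\PP_{\nu^*}$, except with probability $2e^{-\delta\eta N^2/4}$. There are $2\cdot4^N$ counts. A union bound proves convergence with $\kappa=\delta\eta/8$, and a large $C$ covers the finitely many small values of $N$. \qed

\subsection{Proof of Corollary \ref{cor:oriented}}\label{app:cor}

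Each kernel $\psi$ comes from exactly one pair kernel whose distributions are all products, and $F$ equals $Q(\psi)$ there.

Suppose that all motifs are oriented. Then $b[m,\nu]$ depends only on $\psi$. Moreover, $\Ent(\nu_{\theta\theta'})\le H(\psi_{\theta\theta'})+H(\psi_{\theta'\theta})$, with equality only for a product. Hence $\max F=\max Q$, and the maximizers of $F$ are exactly the product kernels built from maximizers of $Q$. Both claims follow from Theorem \ref{thm:main}.

Suppose instead that some motif is not oriented. Let $\psi$ maximize $Q$. Its entries lie in $(0,1)$, because $H$ has infinite slope at the endpoints and the other terms are polynomials. In the associated product kernel, add $t$ to all entries $(0,0)$ and $(1,1)$, and subtract $t$ from the others. This preserves $\psi$ and raises each $\chi_{\theta\theta'}$ by $t$. At $t=0$, each entropy has derivative zero, since product laws maximize entropy given the marginals. The motif term has a strictly positive derivative by Assumption \ref{A:motif}. Thus $\lim\zeta^N=\max F>\max Q$. \qed

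\subsection{Proof of Theorem \ref{thm:concave}}

Assumption \ref{A:u} implies that $u_\theta$ is concave, is bounded on bounded sets, and is continuous at strictly positive vectors.

\paragraph{Maximizers.}
Mix a pair kernel with the uniform one, giving the latter a small weight $t$. Uniformly in the kernel, this lowers the motif term, the term $U$, and each entropy summand $-p\log p$ by at most $O(t)$. The first is Lipschitz, and the others are concave and bounded. If an entry $p$ is below $t^2$, its summand rises by at least $\frac t4\log\frac4t-2t^2\log\frac1t$, which outweighs all losses for a small fixed $t$. Such a kernel is therefore strictly worse than one with all entries at least $t^2$. The kernels with all entries at least $t^2$ form a compact set on which $F$ is continuous. So a maximizer exists, and every maximizer $\nu^*$ has positive entries.

\paragraph{The lower bound.}
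Let $\mathbf z^*_\theta=(w_{\theta'}\psi^*_{\theta\theta'})_{\theta'}$. Under $\PP_{\nu^*}$, the vector $\hat{\mathbf z}_i/N$ of an agent of type $\theta$ converges in probability to $\mathbf z^*_\theta$. Homogeneity and bounded convergence give $N^{-2}\mathcal F(\PP_{\nu^*})\to F(\nu^*)$. As in Step 1, $\liminf\zeta^N\ge F(\nu^*)$.

\paragraph{Statements 1 and 2.}
Use $\psi$ and the symmetric array $\chi$ as affine coordinates on pair kernels. Since $U$ does not depend on $\chi$, the $\chi$-derivatives of $F_0$ vanish at $\nu^*$. Define $\mathbf c_\theta=(c_{\theta\theta'})_{\theta'}$ by
\[
\frac{\partial F_0}{\partial\psi_{\theta\theta'}}(\nu^*)=-w_\theta w_{\theta'}c_{\theta\theta'}.
\]
Let $\Phi_c$, $Z_c$, $\pi_c$ and $F_c$ refer to the model with neighborhood values $\mathbf c_\theta\cdot\mathbf z$. Up to a constant, $F_c$ is $F_0$ minus its tangent plane at $\nu^*$. The condition in statement 1 says that $\nu^*$ maximizes $F_c$, and the condition in statement 2 says that it is the only maximizer.

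Consider the concave function $v_\theta(\mathbf z)=u_\theta[\mathbf z]-\mathbf c_\theta\cdot\mathbf z$. At $\nu^*$, the function $F$ is maximal and $F_c$ is stationary. Varying only row $\theta$ of $\psi$ in $F-F_c$ therefore gives
\[
v_\theta(\mathbf z)\le v_\theta(\mathbf z^*_\theta)+o(\|\mathbf z-\mathbf z^*_\theta\|)\qquad\text{as }\mathbf z\to\mathbf z^*_\theta.
\]
By concavity, $\mathbf z^*_\theta$ maximizes $v_\theta$ on $\mathbb R^\Theta_+$. By homogeneity, the maximum is zero. Hence $\Phi\le\Phi_c$ and $F(\nu^*)=F_c(\nu^*)$.

Under the condition in statement 1, Theorem \ref{thm:main} gives
\[
\limsup_{N\to\infty}\zeta^N\le\lim_{N\to\infty}N^{-2}\log Z_c=F_c(\nu^*)=F(\nu^*),
\]
which matches the lower bound. It follows that $\pi\le(Z_c/Z)\pi_c=e^{o(N^2)}\pi_c$. Under the condition in statement 2, the bound $Ce^{-\kappa N^2}$ that Theorem \ref{thm:main} gives for $\pi_c$ therefore passes to $\pi$, with new constants.

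\paragraph{Statement 3.}
Differentiate twice at a kernel with positive entries, in a direction $\dot\nu\ne0$. Put
\[
d_{\theta\theta'}=\frac12\sum_{x,y}|\dot\nu_{\theta\theta'}(x,y)|,\qquad\Delta=\sum_{\theta,\theta'}w_\theta w_{\theta'}d_{\theta\theta'}^2>0.
\]
Both $|\dot\psi_{\theta\theta'}|$ and $|\dot\chi_{\theta\theta'}|$ are at most $d_{\theta\theta'}$. The second derivative of $b[m,\nu]$ is a sum over at most $e_m(e_m-1)$ ordered pairs of factors, and each contributes at most $\Delta$ by the Cauchy--Schwarz inequality. The same inequality bounds the second derivative of $\Ent(\nu_{\theta\theta'})$:
\[
-\sum_{x,y}\frac{\dot\nu_{\theta\theta'}(x,y)^2}{\nu_{\theta\theta'}(x,y)}\le-4d_{\theta\theta'}^2.
\]
The second derivative of $F_0$ is thus at most $2(J-1)\Delta$. If $J<1$, then $F_0$ is strictly concave along every segment starting at $\nu^*$, which proves statement 3.

Finally, the comparison of $F$ and $Q$ for oriented motifs in Appendix \ref{app:cor} does not use the linearity of $u$. It gives the last sentence of the theorem. \qed

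\end{document}
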